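\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\CC}{(2^{\N})^{\N}}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Sig}{\Sigma^1_1}
\newcommand{\Pii}{\Pi^1_1}
\newcommand{\Del}{\Delta^1_1}
\newcommand{\comp}{\mathord{\sim}}
\newcommand{\rel}[1]{\mathrel{#1}}
\renewcommand{\phi}{\varphi}

\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\title[A short proof of the $\sigma$-smooth dichotomy]{A short proof of the
dichotomy for countable unions of smooth Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

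\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Rancourt and Miller that every
$\sigma$-smooth Borel equivalence relation is either Borel reducible to a
countable one or contains a continuous copy of $\Eone$. The same argument
gives their general theorem on unions of potentially $F_\sigma$ relations,
and shows that its hypothesis of strong idealisticity is unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

Given binary relations $R$ on $X$ and $S$ on $Y$, a map $\phi\colon X\to Y$
is a \emph{homomorphism} from $R$ to $S$ if it sends $R$-related pairs to
$S$-related pairs. For sequences of relations, this is required term by
term. A \emph{reduction} of $R$ to $S$ is a homomorphism from $(R,\comp R)$
to $(S,\comp S)$, where $\comp$ denotes complementation. Injective
reductions are called \emph{embeddings}.

A Borel equivalence relation on a Polish space is \emph{countable} if its
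classes are countable, and \emph{smooth} if it is Borel reducible to
equality on a Polish space. It is \emph{$\sigma$-smooth} if it is the union
of a sequence of smooth Borel subequivalence relations, and
\emph{hypersmooth} if this sequence can be chosen increasing. The basic
example is the relation $\Eone=\bigcup_n\bbF_n$ on $\CC$, where
\[
  a\rel{\bbF_n}b \iff \forall m\ge n\ \ a(m)=b(m).
\]
Kechris and Louveau \cite{KL} proved that every hypersmooth relation either
embeds $\Eone$ or is Borel reducible to a hyperfinite relation. Their proof
uses effective descriptive set theory, and Clemens, Lecomte, and Miller
\cite{CLM} later found a classical one. Our purpose is to give a short proof
of the corresponding result for arbitrary countable unions
\cite[Theorem 1]{dRM}:

\begin{introtheorem}[de Rancourt--Miller]\label{intro:main}
For every $\sigma$-smooth Borel equivalence relation $E$ on a Polish space,
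exactly one of the following is true:
\begin{enumerate}
\item $E$ is Borel reducible to a countable Borel equivalence relation on a
  Polish space.
\item $\Eone$ embeds continuously into $E$.
\end{enumerate}
\end{introtheorem}

A relation on a Polish space is \emph{potentially $F_\sigma$} if it becomes
$F_\sigma$ for some Polish topology on that space with the same Borel sets.
If $F\subseteq E$ are equivalence relations, then $E$ has \emph{countable
index} over $F$ if each $E$-class contains only countably many $F$-classes.
A Borel equivalence relation $E$ on $X$ is \emph{ccc idealistic} if there is
an $E$-invariant assignment $x\mapsto\calI_x$ of $\sigma$-ideals on $X$ such
that $[x]_E\notin\calI_x$, every family of pairwise disjoint Borel sets
outside $\calI_x$ is countable, and $\{x\mid R_x\in\calI_x\}$ is Borel for
every Borel set $R\subseteq X\times X$.

All the theorems announced in \cite{dRM} are derived there from one general
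result, \cite[Theorem 7.1]{dRM}. That result is the following statement,
with the additional hypothesis that the relations in $\calF$ are strongly
idealistic.

\begin{introtheorem}\label{intro:general}
Let $\calF$ be a class of potentially $F_\sigma$ equivalence relations on
Polish spaces, closed under countable disjoint unions and under passage to
Borel superequivalence relations of countable index. Let $E$ be an
equivalence relation on a Polish space which is the union of countably many
subequivalence relations, each Borel reducible to a member of $\calF$. Then
at least one of the following is true:
\begin{enumerate}
\item $E$ is Borel reducible to a member of $\calF$.
\item $\Eone$ embeds continuously into $E$.
\end{enumerate}
The two are mutually exclusive if all members of $\calF$ are ccc idealistic.
\end{introtheorem}

The difficulty is that the given subrelations $E_n$ need not increase, so
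there is no sequence of relations on the underlying space $X$ that is ready
to receive the $\bbF_n$. In \cite{dRM}, the embedding is built one dimension
at a time, by a transfinite derivation over spaces of continuous maps on
$(2^\N)^n$. This requires a theorem on definable cores for families of
finite sets, as well as Mycielski-type theorems for aligned mappings.

We work instead with \emph{paths}, that is, sequences $(z_0,z_1,\ldots)$ of
$E$-equivalent points. Agreement from the $h$th term onward gives an
increasing sequence of relations on paths, and $z\mapsto z_0$ sends each of
them into $E$. We topologize the paths by placing $\Sig$ conditions on
\emph{consecutive pairs only}, so that two paths can be spliced wherever
they meet. This makes it easy to arrange that a tail of $z$ does not
determine the $E_n$-class of $z_0$. If $z_N$ does determine it, then we
choose $z_{N+1}$ so that the class is not $\Del(z_{N+1})$. One Cantor scheme
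then produces the embedding.

The path space and this one-step argument (Claim \ref{claim:escape}) are, as
far as we know, new. The remaining ideas are not. The use of the
Gandy--Harrington topology and of $\Del$ classes goes back to Harrington's
proof of Silver's theorem, and in the present context to \cite{KL}. Cantor
schemes with matching saturations come from \cite{KL} and from Kanovei's
splitting systems \cite{KanoveiSacks, Kanovei}. The intermediate dichotomy
(Theorem \ref{dichotomy}) was formulated in \cite{dRM}, and Proposition
\ref{reduction} is a variant of a result there. We prove all of these, and
use no result of \cite{dRM} or \cite{CLM}. Apart from textbook facts, we
quote only the theorem of Kechris and Louveau that makes the alternatives
exclusive. Unlike the proof in \cite{dRM}, ours uses effective methods. We
bypass, and do not reprove, the auxiliary dichotomy \cite[Theorem 6.2]{dRM}
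for arbitrary Borel subrelations.

We fix conventions in \S\ref{sec:notation} and recall the effective theory
in \S\ref{sec:GH}. In \S\ref{sec:prelim}, we show how a countable index
condition yields a Borel reduction. The Cantor scheme is in
\S\ref{sec:systems} and the path space is in \S\ref{sec:dichotomy}. Theorems
\ref{intro:main} and \ref{intro:general} are deduced in \S\ref{sec:primary}.

\section{Notation and definitions}\label{sec:notation}

We write $\Baire$ for $\N^\N$, $[A]_E$ for the $E$-saturation of a set $A$,
and $E\restriction A$ for $E\cap(A\times A)$. We say that $E$ has countable
index over $F$ \emph{on} $A$ if $E\restriction A$ has countable index over
$F\restriction A$.

Countably many Borel sets can be made open by refining a Polish topology,
and every Polish space is the image of a closed subset of $\Baire$ under a
continuous bijection \cite[\S13 and Theorem 7.9]{Kechris}. So, given
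countably many potentially $F_\sigma$ relations on a Polish space $X$, we
can refine the topology so that $X$ becomes a closed subset of $\Baire$ and
all these relations become $F_\sigma$. The Borel sets do not change, and
maps into $X$ that are continuous for the new topology are continuous for
the old one. A change of topology also shows that preimages of potentially
$F_\sigma$ relations under Borel maps are potentially $F_\sigma$.

We use two classical theorems about a Polish space $X$.
\begin{itemize}
\item \emph{Novikov separation} \cite[Theorem 28.5]{Kechris}. If $X$ is
  covered by co-analytic sets $P_n$, for $n\in\N$, then it is covered by
  Borel sets $B_n\subseteq P_n$.
\item \emph{First reflection} \cite[Theorem 35.10]{Kechris}. Let $\Phi$ be a
  property of subsets of $X$ such that $\{w\mid\Phi(A_w)\}$ is co-analytic
  whenever $W$ is Polish and $A\subseteq W\times X$ is analytic. Then every
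  analytic set satisfying $\Phi$ has a Borel superset satisfying $\Phi$.
\end{itemize}

\section{The Gandy--Harrington topology}\label{sec:GH}

The \emph{Gandy--Harrington topology} on $\Baire^k$ is generated by the
$\Sig$ sets. It refines the usual topology. Besides the usual closure
properties of $\Sig$ and $\Pii$, we need two standard facts (see
\cite{Gao, HKL, Kanovei}).
\begin{itemize}
\item[(A)] The set $\Omega_k=\{x\in\Baire^k\mid
  \omega_1^x=\omega_1^{\mathrm{CK}}\}$ is $\Sig$, meets every nonempty
  $\Sig$ subset of $\Baire^k$, and is Polish in the Gandy--Harrington
  topology.
\item[(B)] There are a $\Pii$ set $I\subseteq\Baire\times\N$ and subsets
  $C^\Sigma\in\Sig$ and $C^\Pi\in\Pii$ of $\Baire\times\N\times\Baire$ such
  that $C^\Sigma_{y,e}=C^\Pi_{y,e}$ whenever $(y,e)\in I$. For each $y$, the
  sets obtained in this way are exactly the $\Del(y)$ subsets of $\Baire$.
\end{itemize}
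Note that $(x,y)\in\Omega_2$ implies $(y,y)\in\Omega_2$, and that there are
only countably many $\Del(y)$ sets for each $y$.

All of this relativizes to any real. Given countably many analytic or Borel
sets, we fix a real $p$ in which they are uniformly $\Sig$ or $\Del$,
relativize everything to $p$, and omit $p$ from the notation.

\begin{lemma}\label{classes}
Let $F$ be a $\Del$ equivalence relation on a closed $\Del$ set
$X\subseteq\Baire$.
\begin{enumerate}
\item The set $\{(x,y)\in X\times\Baire\mid [x]_F\text{ is }\Del(y)\}$ is
  $\Pii$, uniformly in $F$.
\item An $F$-class that contains a nonempty $\Sig(y)$ set is $\Del(y)$.
\item If $F$ is $F_\sigma$ and a $\Sig(y)$ set $A\subseteq X$ meets only
  countably many $F$-classes, then each of these classes is $\Del(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $[x]_F$ is $\Del(y)$ if and only if there exists $e$ with
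$(y,e)\in I$ and $C^\Sigma_{y,e}\subseteq[x]_F\subseteq C^\Pi_{y,e}$.

For (2), if $A$ is the set in question, then the class is equal to both
$\{x\mid\exists a\in A\ a\rel Fx\}$ and $\{x\mid\forall a\in A\ a\rel Fx\}$.

For (3), the set $A'=\{x\in A\mid[x]_F\text{ is not }\Del(y)\}$ is $\Sig(y)$
by (1). It is covered by countably many closed sets, each contained in an
$F$-class. If $A'\ne\emptyset$, then (A), relativized to $y$, and the Baire
category theorem give a nonempty $\Sig(y)$ subset of $A'$ inside one of
these closed sets. This contradicts (2).
\end{proof}

\section{Preliminaries}\label{sec:prelim}

The next fact is a variant of \cite[Proposition 3.8]{dRM}, proved by the
same reflection argument. When $F$ is equality, it is a well-known criterion
for essential countability, usually attributed to Kechris.

\begin{proposition}\label{reduction}
Let $X$ and $Y$ be Polish spaces, $E$ a Borel equivalence relation on $X$,
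and $F$ a potentially $F_\sigma$ equivalence relation on $Y$. Let
$f\colon X\to Y$ be a Borel map such that, for all $x,x'\in X$:
\begin{enumerate}
\item $f(x)\rel Ff(x')$ implies $x\rel Ex'$.
\item $f([x]_E)$ meets only countably many $F$-classes.
\end{enumerate}
Then $f$ is a reduction of $E$ to a Borel equivalence relation
$F'\supseteq F$ that has countable index over $F$.
\end{proposition}

\begin{proof}
We can assume that $Y$ is closed in $\Baire$ and $F$ is $F_\sigma$. For
$A\subseteq Y\times Y$, let $A^*$ be the equivalence relation on $Y$
generated by $A$. Set $R_0=(F\cup(f\times f)(E))^*$. This relation is
analytic, and we choose the parameter so that $R_0$ is $\Sig$ and $Y$ and
$F$ are $\Del$.

By (1), the classes of $R_0$ are the sets $[f([x]_E)]_F$ and the $F$-classes
that miss $f(X)$, and $R_0$ is disjoint from $(f\times f)(\comp E)$. By (2),
each of the $\Sig(y)$ sets $[y]_{R_0}$ meets only countably many
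$F$-classes. So Lemma \ref{classes} shows that the set
\[
  P=\{(y,y')\in Y\times Y\mid[y']_F\text{ is }\Del(y)\}
    \setminus(f\times f)(\comp E)
\]
is co-analytic and contains $R_0$.

First reflection applies to the property $A^*\subseteq P$. Given an analytic
equivalence relation $R_k\subseteq P$, we can therefore find a Borel set
$B_k\supseteq R_k$ for which $R_{k+1}=B_k^*$ is contained in $P$. Then
$F'=\bigcup_kR_k=\bigcup_kB_k$ is a Borel equivalence relation with
$R_0\subseteq F'\subseteq P$. These inclusions show that $f$ reduces $E$ to
$F'$. They also show that every $F$-class in $[y]_{F'}$ is $\Del(y)$, so
that there are only countably many.
\end{proof}

\section{Splitting systems}\label{sec:systems}

Let $T$ and $D$ be equivalence relations on a topological space. We say that
$T$ \emph{escapes} $D$ on an open set $U$ if $T\restriction V\not\subseteq D$
for every nonempty open set $V\subseteq U$. This remains true when $U$ is
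shrunk or $T$ is enlarged.

\begin{proposition}\label{fusion}
Let $Z$ be a nonempty Polish space, $(T_h)_{h\in\N}$ an increasing sequence
of closed equivalence relations on $Z$, and $(D_n)_{n\in\N}$ a sequence of
$F_\sigma$ equivalence relations on $Z$. Assume that:
\begin{enumerate}
\item[(i)] For all $h$, the $T_h$-saturation of every open set is open.
\item[(ii)] For all $n$, every nonempty open set has a nonempty open subset
  on which some $T_h$ escapes $D_n$.
\end{enumerate}
Then there is a continuous homomorphism $\psi\colon\CC\to Z$ from
$(\Eone,(\comp\bbF_n)_{n\in\N})$ to $(\bigcup_hT_h,(\comp D_n)_{n\in\N})$.
\end{proposition}

\begin{proof}
Fix a compatible complete metric on $Z$, and write each $D_n$ as the union
of an increasing sequence $(C_{n,k})_{k\in\N}$ of closed sets. Let
$S_k=(2^k)^k$, and write $a|k\in S_k$ for the $k\times k$ corner of a larger
array $a$. For $s,t\in S_k$, let $\delta(s,t)$ be the least $n\le k$ such
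that $s(m)=t(m)$ whenever $n\le m<k$. This is an ultrametric, and passing to
corners does not increase it.

We will choose relations $R_0\subseteq R_1\subseteq\cdots$, where $R_0$ is
equality and the others are among the $T_h$. Once $R_0,\ldots,R_k$ are
chosen, a \emph{$k$-system} is a family $(U_s)_{s\in S_k}$ of nonempty open
sets such that
\[
  U_s\subseteq[U_t]_{R_{\delta(s,t)}}\quad\text{for all }s,t\in S_k.
\]

\begin{claim}\label{claim:shrink}
If $(U_t)_{t\in S_k}$ is a $k$-system, $s\in S_k$, and $V\subseteq U_s$ is
nonempty and open, then the sets $U_t'=U_t\cap[V]_{R_{\delta(s,t)}}$ form a
$k$-system with $U_s'=V$.
\end{claim}

\begin{proof}
These sets are open by (i), and nonempty because
$V\subseteq[U_t]_{R_{\delta(s,t)}}$. Let $t,u\in S_k$ and $z\in U_t'$, and
fix $v\in V$ with $z\rel{R_{\delta(s,t)}}v$. If $\delta(s,t)\le\delta(t,u)$,
then $\delta(s,u)\le\delta(t,u)$, and we choose $w\in U_u$ with
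$w\rel{R_{\delta(s,u)}}v$. Otherwise $\delta(s,u)=\delta(s,t)>\delta(t,u)$,
and we choose $w\in U_u$ with $w\rel{R_{\delta(t,u)}}z$. In both cases
$w\in U_u'$ and $z\rel{R_{\delta(t,u)}}w$.
\end{proof}

We call this operation \emph{shrinking $U_s$ to $V$}. Starting from the
$0$-system $U_\emptyset=Z$, we build $k$-systems $(U_s)_{s\in S_k}$ such
that, for all $k\ge1$ and $s,t\in S_k$:
\begin{enumerate}
\item[(a)] $R_{n+1}$ escapes $D_n$ on $U_s$ for all $n<k$.
\item[(b)] $\overline{U_s}\subseteq U_{s|(k-1)}$ and
  $\operatorname{diam}(U_s)\le1/k$.
\item[(c)] $(U_s\times U_t)\cap C_{n,k}=\emptyset$ for all $n<\delta(s,t)$.
\end{enumerate}
Each of these finitely many requirements survives further shrinking, so we
can meet them one at a time.

Suppose that the $(k-1)$-system has been built. Using (ii), shrink its sets
in turn to obtain a $(k-1)$-system $(V_r)_{r\in S_{k-1}}$ such that some
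$T_h$ escapes $D_{k-1}$ on each $V_r$. One sufficiently large $h$ works for
all $r$ and satisfies $T_h\supseteq R_{k-1}$. Set $R_k=T_h$. The sets
$U_s=V_{s|(k-1)}$, for $s\in S_k$, form a $k$-system satisfying (a). Shrink
each of them in turn to obtain (b).

For (c), suppose that $n<d=\delta(s,t)$. By (a), there are $z,z'\in U_s$
that are $R_d$-related but not $D_n$-related. Choose $w\in U_t$ in their
$R_d$-class. As $D_n$ is an equivalence relation, we can assume that
$(z,w)\notin D_n$. Choose open neighborhoods $V\subseteq U_s$ of $z$ and
$W\subseteq U_t$ of $w$ with $(V\times W)\cap C_{n,k}=\emptyset$. Shrink
$U_s$ to $V$. The new set $U_t'$ still contains $w$, so we can then shrink
$U_t'$ to $U_t'\cap W$. This completes the construction.

By (b), we obtain a continuous map by letting $\psi(a)$ be the unique point
of $\bigcap_kU_{a|k}$. If $a\rel{\bbF_n}b$, then $\delta(a|k,b|k)\le n$ for
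all $k$, so every set $U_{a|k}\times U_{b|k}$ meets $R_n$. As $R_n$ is
closed, $\psi(a)\rel{R_n}\psi(b)$. If $(a,b)\notin\bbF_n$, then
$\delta(a|k,b|k)>n$ for all large $k$, so (c) gives
$(\psi(a),\psi(b))\notin D_n$.
\end{proof}

\section{A dichotomy}\label{sec:dichotomy}

The following result is \cite[Theorem 6.8]{dRM}, up to the differences
addressed in Remark \ref{remark:form}.

\begin{theorem}\label{dichotomy}
Let $E$ be an analytic equivalence relation on a Polish space $X$, and let
$E_n\subseteq E$ be potentially $F_\sigma$ equivalence relations on $X$, for
$n\in\N$. Exactly one of the following is true:
\begin{enumerate}
\item $X$ is covered by Borel sets $B_n$ such that $E$ has countable index
  over $E_n$ on $B_n$.
\item There is a continuous homomorphism $\phi\colon\CC\to X$ from
  $(\Eone,(\comp\bbF_n)_{n\in\N})$ to $(E,(\comp E_n)_{n\in\N})$.
\end{enumerate}
\end{theorem}

\begin{proof}
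Suppose that both hold. Some $\phi^{-1}(B_n)$ is not meager, so by the
Kuratowski--Ulam theorem it contains uncountably many points that differ
only in the $n$th coordinate. Their images lie in one $E$-class and are
pairwise $E_n$-inequivalent, a contradiction.

To show that one of the two holds, we can assume that $X$ is closed in
$\Baire$ and each $E_n$ is $F_\sigma$. Choose the parameter so that $E$ is
$\Sig$, and $X$ and the $E_n$ are uniformly $\Del$. By Lemma
\ref{classes}(1), the sets
\[
  P_n=\{x\in X\mid[x]_{E_n}\text{ is }\Del(y)\text{ for all }y\in[x]_E\}
\]
are uniformly $\Pii$. For each $y\in X$, the $E_n$-classes that meet
$P_n\cap[y]_E$ are all $\Del(y)$, so $E$ has countable index over $E_n$ on
$P_n$. If the $P_n$ cover $X$, then Novikov separation gives (1). We
therefore assume that the $\Sig$ set $K=X\setminus\bigcup_nP_n$ is nonempty,
and prove (2).

Set $G=E\cap\Omega_2$. By (A), this set is Polish in the Gandy--Harrington
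topology. The \emph{path space} is
\[
  Z=\{z\in X^\N\mid z_0\in K\text{ and }(z_i,z_{i+1})\in G
    \text{ for all }i\in\N\}.
\]
The map $z\mapsto((z_i,z_{i+1}))_{i\in\N}$ identifies $Z$ with the
intersection of an open and a closed subset of the product space $G^\N$, so
the induced topology on $Z$ is Polish. The maps $z\mapsto z_i$ into $X$ are
continuous. The set $\{(x,x)\mid x\in K\}$ meets $\Omega_2$, so $Z$ contains
a constant path and is nonempty.

A basis for $Z$ is given by the sets
\[
  \langle H_0,\ldots,H_{N-1}\rangle
    =\{z\in Z\mid(z_i,z_{i+1})\in H_i\text{ for all }i<N\},
\]
where the $H_i\subseteq X\times X$ are $\Sig$. We call these \emph{boxes of
length $N$}. Boxes are $\Sig$ subsets of $\Baire^\N$, and they can be
lengthened by appending copies of $X\times X$.

Define equivalence relations on $Z$ by
\[
  z\rel{T_h}w\iff\forall i\ge h\ \ z_i=w_i
  \qquad\text{and}\qquad
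  z\rel{D_n}w\iff z_0\rel{E_n}w_0.
\]
The $T_h$ are closed and increasing, and the $D_n$ are $F_\sigma$. If
$z,w\in Z$ and $z_h=w_h$, then their \emph{splice}
\[
  z*_hw=(z_0,\ldots,z_h,w_{h+1},w_{h+2},\ldots)
\]
is in $Z$, is $T_h$-related to $w$, and belongs to every box that contains
both $z$ and $w$. We now check the two hypotheses of Proposition
\ref{fusion}.

\begin{claim}\label{claim:open}
The $T_h$-saturation of a box is open.
\end{claim}

\begin{proof}
Let $U=\langle H_0,\ldots,H_{N-1}\rangle$ with $N\ge h$, and let $A$ be the
$\Sig$ set $\{z_h\mid z\in U\}$. If $w\in[U]_{T_h}$, then $w_h\in A$ and
$(w_i,w_{i+1})\in H_i$ for $h\le i<N$. Conversely, if $w\in Z$ satisfies
these open conditions and we choose $z\in U$ with $z_h=w_h$, then
$z*_hw\in U$, so $w\in[U]_{T_h}$.
\end{proof}

\begin{claim}\label{claim:escape}
Let $n\in\N$, and let $U$ be a nonempty box of length $N$. Then either $T_N$
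escapes $D_n$ on $U$, or $T_{N+1}$ escapes $D_n$ on some nonempty box
$V\subseteq U$.
\end{claim}

\begin{proof}
Suppose that $T_N$ does not escape $D_n$ on $U$. Then there is a nonempty
box $W=\langle H_0,\ldots,H_{M-1}\rangle\subseteq U$, with $M\ge N$, such
that $T_N\restriction W\subseteq D_n$. Set
\[
  H=\{(w_N,y)\mid w\in W,\ w_0\rel Ey,\text{ and }
    [w_0]_{E_n}\text{ is not }\Del(y)\}
\]
and $V=\langle H_0,\ldots,H_{N-1},H\rangle$. The set $H$ is contained in
$E$, and it is $\Sig$ by Lemma \ref{classes}(1). It is nonempty, since
$w_0\notin P_n$ for all $w\in W$. By (A), there are $w\in W$ and $y\in X$
with $(w_N,y)\in H\cap\Omega_2$. Then $(w_0,\ldots,w_N,y,y,\ldots)\in V$, so
$V$ is nonempty.

We next show that
\begin{equation}\label{star}\tag{$*$}
  \text{if }z\in V,\text{ then }z\in U\text{ and }
  [z_0]_{E_n}\text{ is not }\Del(z_{N+1}).
\end{equation}
As $(z_N,z_{N+1})\in H$, there exists $w\in W$ such that $w_N=z_N$ and
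$[w_0]_{E_n}$ is not $\Del(z_{N+1})$. The splice $z*_Nw$ is in $W$, and
hence in $U$. It agrees with $z$ up to and including the $N$th term, and $U$
has length $N$, so $z\in U$. Moreover, $z*_Nw$ and $w$ are $T_N$-related
elements of $W$, so $[z_0]_{E_n}=[w_0]_{E_n}$. This proves \eqref{star}.

Finally, let $V'\subseteq V$ be a nonempty box, and fix $z\in V'$. The set
\[
  \{v_0\mid v\in V'\text{ and }v_{N+1}=z_{N+1}\}
\]
is $\Sig(z_{N+1})$ and contains $z_0$. By \eqref{star} and Lemma
\ref{classes}(2), it is not contained in $[z_0]_{E_n}$. So there exists
$v\in V'$ with $v_{N+1}=z_{N+1}$ and $(v_0,z_0)\notin E_n$. Then $v*_{N+1}z$
and $z$ are elements of $V'$ that are $T_{N+1}$-related but not
$D_n$-related.
\end{proof}

Let $\psi\colon\CC\to Z$ be given by Proposition \ref{fusion}, and set
$\phi(a)=\psi(a)_0$. Paths that are $T_h$-related share a term, so they lie
in the same $E$-class. Thus $\phi$ is as in (2).
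\end{proof}

\begin{remark}\label{remark:form}
In \cite{dRM}, the map $\phi$ is required to send $\comp\bbF_n$ into
$\comp\bigcup_{i\le n}E_i$. This is automatic, since the $\bbF_n$ increase.
The sets $B_n$ are also required to be $E_n$-invariant. As $P_n$ is
co-analytic and $E_n$-invariant, alternating saturation with Lusin's
separation theorem countably many times enlarges $B_n$ to an
$E_n$-invariant Borel subset of $P_n$. We will not need this.
\end{remark}

\section{Primary results}\label{sec:primary}

Both theorems of the introduction come from the following statement.

\begin{theorem}\label{common}
Let $E=\bigcup_{n\in\N}E_n$ be an equivalence relation on a Polish space
$X$, where each $E_n$ is an equivalence relation that is Borel reducible to
a potentially $F_\sigma$ equivalence relation $F_n$ on a Polish space $Y_n$.
Then at least one of the following is true:
\begin{enumerate}
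\item $E$ is Borel reducible to a Borel superequivalence relation of
  $\coprod_nF_n$ of countable index.
\item $\Eone$ embeds continuously into $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix Borel reductions $f_n$ of $E_n$ to $F_n$. Each $E_n$ is potentially
$F_\sigma$ and $E$ is Borel, so Theorem \ref{dichotomy} applies.

Suppose first that it yields a homomorphism $\phi$. If $(a,b)\notin\Eone$,
then $(\phi(a),\phi(b))$ is in no $E_n$, so $\phi$ is a reduction of $\Eone$
to $E$. As $\bbF_0$ is equality, distinct points have $E_0$-inequivalent
images, so $\phi$ is injective.

Suppose instead that it yields a cover $(B_n)_{n\in\N}$. The relation
$F=\coprod_nF_n$ on $\coprod_nY_n$ is potentially $F_\sigma$. Set
$f(x)=(n,f_n(x))$, where $n$ is least such that $x\in B_n$. If
$f(x)\rel Ff(x')$, then $x\rel{E_n}x'$ for some $n$, so $x\rel Ex'$. For
each $n$, the set $[x]_E\cap B_n$ meets only countably many $E_n$-classes,
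so $f([x]_E)$ meets only countably many $F$-classes. Proposition
\ref{reduction} now gives (1).
\end{proof}

For exclusivity we use, as in \cite{dRM}, the theorem of Kechris and Louveau
that $\Eone$ is not Borel reducible to any ccc idealistic Borel equivalence
relation on a Polish space \cite[Theorem 4.1]{KL}.

\begin{proof}[Proof of Theorem \ref{intro:general}]
Apply Theorem \ref{common} with $F_n\in\calF$. The relation in its first
alternative belongs to $\calF$, by the closure assumptions. If both
alternatives hold, then $\Eone$ is Borel reducible to a member of $\calF$,
which therefore is not ccc idealistic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Apply Theorem \ref{common}, with each $F_n$ the equality relation on a
Polish space. Then $\coprod_nF_n$ is again equality, so the relation in the
first alternative is countable. The alternatives are exclusive because every
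countable Borel equivalence relation is ccc idealistic: let $\calI_x$
consist of the sets that miss the class of $x$, and use the Lusin--Novikov
theorem \cite[Theorem 18.10]{Kechris}.
\end{proof}

\begin{thebibliography}{HKL90}

\bibitem[CLM14]{CLM}
J.~D. Clemens, D.~Lecomte, and B.~D. Miller, \emph{Essential countability of
treeable equivalence relations}, Adv. Math. \textbf{265} (2014), 1--31.

\bibitem[dRM21]{dRM}
N.~de Rancourt and B.~D. Miller, \emph{A dichotomy for countable unions of
smooth Borel equivalence relations}, J. Symb. Log., published online 2025.
Numbering refers to arXiv:2105.05362 (2021).

\bibitem[Gao09]{Gao}
S.~Gao, \emph{Invariant descriptive set theory}, Pure and Applied
Mathematics, vol. 293, CRC Press, 2009.

\bibitem[HKL90]{HKL}
L.~A. Harrington, A.~S. Kechris, and A.~Louveau, \emph{A Glimm--Effros
dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3}
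(1990), 903--928.

\bibitem[Kan95]{KanoveiSacks}
V.~Kanovei, \emph{On nonwellfounded iterated Sacks extensions, with
application to the Glimm--Effros property}, arXiv:math/9508206 (1995).

\bibitem[Kan08]{Kanovei}
V.~Kanovei, \emph{Borel equivalence relations: structure and
classification}, University Lecture Series, vol.~44, American Mathematical
Society, 2008.

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol. 156, Springer, 1995.

\bibitem[KL97]{KL}
A.~S. Kechris and A.~Louveau, \emph{The classification of hypersmooth Borel
equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\end{thebibliography}

\end{document}
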